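\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Large nuclei at physical couplings]{Large nuclei in the relativistic mean-field model at physical couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary $\sigma$-$\omega$ model of the atomic nucleus, a system of Dirac equations coupled to two Klein--Gordon equations, without any small parameter and without passing to a limit. Under an explicit inequality in one real variable, and for almost every value of the vector coupling, we prove that it has spherically symmetric bound states with arbitrarily large nucleon number. The inequality holds for the FSUGold parameters, which are fitted to real nuclei. In that case the states that we obtain are bound by at least $8$ MeV per nucleon.
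\end{abstract}

\maketitle

\section{Introduction}

We look for localized solutions of the relativistic mean-field equations
\begin{equation}\label{rmf}
\left\{
\begin{aligned}
&H_{S,V}\psi_i:=\big(-i\bm\alpha\cdot\nabla+\beta(m-S)+V\big)\psi_i=\lambda_i\psi_i,\\
&-\Delta S+m_\sigma^2S+b_\sigma S^2+c_\sigma S^3=g_\sigma^2\rho_s,\\
&-\Delta V+m_\omega^2V+c_\omega V^3=g_\omega^2\rho_0,
\end{aligned}\right.
\end{equation}
in $\R^3$, where $\bm\alpha$ and $\beta$ are the Dirac matrices and
\begin{equation}\label{dens}
\rho_s=2\sum_iw_i\,\psi_i^*\beta\psi_i,\qquad \rho_0=2\sum_iw_i|\psi_i|^2 .
\end{equation}
The orbitals $\psi_i$ are orthonormal in $L^2(\R^3,\mathbb C^4)$, and the occupation weights obey the Pauli principle $0\le w_i\le1$. The factor $2$ counts protons and neutrons, so the nucleon number is $A=2\sum_iw_i$. The real fields $S$ and $V$ describe the $\sigma$ and $\omega$ mesons. The electromagnetic field is neglected, and the $\rho$ meson has no source because protons and neutrons are equally distributed.

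For $b_\sigma=c_\sigma=c_\omega=0$ this is Walecka's model \cite{Wa}, which we call linear. The meson self-couplings go back to \cite{BB,Bo} and are part of many current parametrizations. We always assume that the masses and $g_\sigma,g_\omega$ are positive, and that
\begin{equation}\label{standing}
c_\sigma\ge0,\qquad c_\omega\ge0,\qquad b_\sigma^2\le4m_\sigma^2c_\sigma .
\end{equation}
The energy of a solution is
\begin{equation}\label{energy}
\cE=2\sum_iw_i\lambda_i+\cS(S)-\cV(V),
\end{equation}
where
$$
\cS(S)=\int_{\R^3}\Big(\frac{|\nabla S|^2}{2g_\sigma^2}+P(S)\Big)dx,\qquad
\cV(V)=\int_{\R^3}\Big(\frac{|\nabla V|^2}{2g_\omega^2}+Q(V)\Big)dx,
$$
$$
P(s)=\frac1{g_\sigma^2}\Big(\frac{m_\sigma^2}2s^2+\frac{b_\sigma}3s^3+\frac{c_\sigma}4s^4\Big),\qquad
Q(v)=\frac1{g_\omega^2}\Big(\frac{m_\omega^2}2v^2+\frac{c_\omega}4v^4\Big).
$$

The mathematical study of these equations was begun by Rota Nodari \cite{RN}, after the work of Gogny and Lions \cite{GL} on nonrelativistic nuclear models. For the linear model, she proved that a ground state exists if the couplings are small and if strict binding inequalities hold. Her smallness conditions include $(g_\sigma^2+g_\omega^2)A<2\pi$, whereas fits to nuclei give $g_\sigma^2+g_\omega^2\approx300$.

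To reach large couplings, Esteban and Rota Nodari \cite{ER1} introduced a nonrelativistic limit in which $S$ and $V$ are both large and nearly cancel. For one nucleon it leads to the functional
\begin{equation}\label{nrl}
\int_{\R^3}\frac{|\bm\sigma\cdot\nabla\varphi|^2}{(1-|\varphi|^2)_+}\,dx-\frac a2\int_{\R^3}|\varphi|^4\,dx ,
\end{equation}
and they proved in \cite{ER2} that it has a normalized minimizer when $a$ exceeds a threshold. Further results on this limit model are in \cite{LTR,LR,BLR}. In particular, Lewin and Rota Nodari \cite{LR} obtained one-orbital solutions of the relativistic system near the limit, by the implicit function theorem. Dirac fields coupled to a scalar field alone were treated variationally in \cite{EGS,LT}. None of these results applies to \eqref{rmf} with many nucleons and with couplings and masses of physical size. This is the case that we treat here.

Let us describe the solutions that we are after. When $S$ and $V$ are radial, the eigenvalues of $H_{S,V}$ in $(-m,m)$ form shells. In Section \ref{secproof} we single out the \emph{nucleon levels} by a winding number. For $V=0$ they are exactly the positive eigenvalues in the gap, and they depend continuously on the fields. We call \emph{spherical nucleus} a smooth, exponentially decaying solution of \eqref{rmf}--\eqref{dens} with the following properties:
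\begin{itemize}
\item $S$ and $V$ are radial, and $V\ge0$;
\item finitely many shells are occupied, all of them are nucleon levels with $\lambda_i>0$, and the weights are constant on each shell;
\item there is a Fermi level $\lambda_F<m$ such that the nucleon levels below $\lambda_F$ are full and those above $\lambda_F$ are empty.
\end{itemize}

Our assumption is a quantitative way of saying that infinite nuclear matter is bound. Given $\varrho>0$, $0<M<m$ and $m-M\le v_1<2M$, we put
$$
\tau=\frac35\Big(\frac{3\pi^2\varrho}2\Big)^{2/3}\varrho,\qquad
\Theta=\max\Big\{1,\frac{g_\omega^2}{g_\sigma^2}\Big\},
$$
$$
\Pi(v)=P(m-M+v_1-v)+\varrho(v-v_1),\qquad
\Pi^*(v)=\begin{cases}P(m-M)&\text{if }0\le v\le v_1,\\ \Theta\,\Pi(v)&\text{if }v>v_1.\end{cases}
$$
We ask that, for some choice of $\varrho,M,v_1$ and some $e_0<m$,
\begin{equation}\label{H}\tag{H}
\varrho(M+v)+\frac{\tau}{2M-\min\{v,v_1\}}+\Pi^*(v)-Q(v)\le e_0\varrho\qquad\text{for all }v\ge0 .
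\end{equation}
For $v\le v_1$, the left side is an upper bound for the energy density of uniform matter with density $\varrho$, effective mass $M$ and vector field $v$.

We can now state our result.

\begin{thm}\label{main}
Assume that \eqref{H} holds for $g_\omega=\bar g$, and that either $c_\omega>0$ or $\bar g\le g_\sigma$. Let $e_0<\mu<m$. Then, for almost every $g_\omega\in(0,\bar g)$, there is a measurable set $\mathcal A\subset(0,\infty)$ of positive lower density,
$$
\liminf_{N\to\infty}\frac{|\mathcal A\cap(0,N)|}N\ge\frac{\mu-e_0}{32m},
$$
such that for every $A\in\mathcal A$ there exists a spherical nucleus with $A$ nucleons and
$$
\lambda_F\le\mu,\qquad 0\le\cE\le\mu A .
$$
Moreover, there is a sequence of such nuclei with $A\to\infty$ for which $\cS(S)+\cV(V)\le CA$ and the ball $\{|x|\le C^{-1}A^{1/3}\}$ contains less than half of the nucleons, with $C$ independent of $A$.
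\end{thm}

The last assertion says that the nucleus does not collapse as it grows. Condition \eqref{H} can be checked by hand, and this gives the following.

\begin{cor}\label{phys}
The conclusions of Theorem \ref{main} hold in each of the following cases.
\begin{enumerate}
\item[(a)] For the FSUGold parameters \cite{TP,FHPS},
$$
m=939\text{ MeV},\quad m_\sigma=491.5\text{ MeV},\quad m_\omega=782.5\text{ MeV},\quad g_\sigma^2=112.1996,
$$
$$
b_\sigma\approx79.68\text{ MeV},\quad c_\sigma\approx0.4443,\quad c_\omega\approx2.0455,
$$
with $\mu=m-8$ MeV, for almost every $g_\omega^2<204.7$. The fitted value is $g_\omega^2=204.5469$.
\item[(b)] For the linear model with arbitrary masses, with some $\mu<m$, for almost every $g_\omega\le g_\sigma$ such that
\begin{equation}\label{lincond}
C_\sigma^2-C_\omega^2\ge10\,C_\sigma^{2/3},\qquad\text{where }C_\sigma=\frac{mg_\sigma}{m_\sigma},\quad C_\omega=\frac{mg_\omega}{m_\omega}.
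\end{equation}
\item[(c)] For the Horowitz--Serot parameters \cite{HS},
$$
m=939\text{ MeV},\quad m_\sigma=520\text{ MeV},\quad m_\omega=783\text{ MeV},\quad g_\sigma^2=109.6,\quad b_\sigma=c_\sigma=0,
$$
supplemented by any $c_\omega\ge0.03$, with some $\mu<m$, for almost every $g_\omega^2<191$. The fitted value is $g_\omega^2=190.4$.
\end{enumerate}
\end{cor}

In the scaling of \cite{ER1,ER2}, with the orbital normalized in $L^2$, the parameter of \eqref{nrl} is $a=2(C_\sigma^2-C_\omega^2)C_\sigma^{-2/3}$. Thus \eqref{lincond} reads $a\ge20$.

\begin{rem}
Several questions are left open. Our solutions are obtained at a min-max level in the spherically symmetric class, and we do not prove that they have the least energy among all nuclei. The Fermi shell may be partly filled, so $A$ is a real number, and we cannot prescribe it. We do not know that the null set of exceptional couplings is empty. We do not exclude that $H_{S,V}$ also has empty positive eigenvalues coming from the Dirac sea. Finally, the case $c_\omega=0$, $g_\omega>g_\sigma$, which contains the fits of the purely linear model, is not covered.
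\end{rem}

The proof takes the meson fields as the only unknowns. We regard \eqref{energy} as a function of $(S,V)$, to be minimized in $S$ and maximized in $V$. Sums of positive Dirac eigenvalues were used in this way for a scalar field in \cite{LT}. A strong vector field raises a new difficulty: it can lift levels of the Dirac sea through zero and through the whole gap. The positive spectral projector used in \cite{RN} is then discontinuous, and the denominator that appears when the lower spinor is eliminated, as in \eqref{nrl}, changes sign.

We deal with this in two steps. First, we label the levels by oscillation theory \cite{We}, which gives a regular functional for fields of any size. Second, to each vector field we oppose a scalar field that raises the nucleon mass wherever $V$ is large, and so keeps the denominator positive. The main point is that this costs less energy than $V$ itself, even when $g_\omega>g_\sigma$. The exception is a fixed ball around the origin, where the quartic term controls the number of lifted levels. We conclude with the saddle point argument of Rabinowitz \cite{Ra} and a two-parameter form of the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{Je}, which both bounds the fields and prevents nucleons from escaping.

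Section \ref{secproof} contains the proof of Theorem \ref{main}. In the Appendix we establish the properties of the nucleon levels and prove Corollary \ref{phys}.

\section{Proof of Theorem \ref{main}}\label{secproof}

In this section $Q$, $\Theta$ and $\cV$ are computed with $g_\omega=\bar g$. For $t>1$, the coupling $g_\omega^2=\bar g^2/t$ then corresponds to the field energy $t\cV$. We fix $\varrho,M,v_1,e_0$ as in \eqref{H} and set $\eps_0=(\mu-e_0)/2$. Taking $v=0$ in \eqref{H} shows that $e_0>M>0$. Since $M+v_1\ge m$, we also get
\begin{equation}\label{PiQ}
\Theta\,\Pi(v)\le Q(v)\qquad\text{for }v>v_1 .
\end{equation}

Let $X$ be the space of real radial functions in $H^1(\R^3)$. It is compactly embedded in $L^p$ for $2<p<6$ \cite{Str}. By \eqref{standing}, the functionals $\cS$ and $\cV$ are $C^1$ on $X$ and dominate a multiple of $\|\cdot\|_{H^1}^2$, and $\cS(sS)\le\cS(S)$ for $0\le s\le1$.

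For $(S,V)\in X^2$, the operator $H_{S,V}$ is self-adjoint on $H^1(\R^3,\mathbb C^4)$, and its spectrum in $(-m,m)$ is discrete. It splits into partial waves indexed by $\kappa\in\mathbb Z\setminus\{0\}$, each repeated $2|\kappa|$ times \cite[Section 4.6]{Th}. The eigenvalue equation at energy $E$ becomes
\begin{equation}\label{radial}
G'+\frac\kappa rG=(E+m-S-V)F,\qquad F'-\frac\kappa rF=-(E-m+S-V)G .
\end{equation}
Writing $(G,F)=u\,(\cos\theta,-\sin\theta)$, we find
\begin{equation}\label{prufer}
\theta'=(E+m-S-V)\sin^2\theta+(E-m+S-V)\cos^2\theta+\frac\kappa r\sin2\theta .
\end{equation}
Let $\theta_\kappa(r,E)$ be the angle of the solution that is square integrable at the origin, normalized by $\theta_\kappa(0,E)=0$ if $\kappa<0$ and $\theta_\kappa(0,E)=-\pi/2$ if $\kappa>0$. For $|E|<m$ it has a limit as $r\to\infty$ (see Appendix \ref{A1}). For $j=(\kappa,n)$ with $n=0,1,2,\dots$, we define
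\begin{equation}\label{levels}
\lambda_j(S,V)=\inf\big\{E\in(-m,m)\;;\;\theta_\kappa(\infty,E)>n\pi\big\},
\end{equation}
with $\inf\emptyset=m$. The \emph{nucleon levels} are those $\lambda_j$ which lie in $(-m,m)$. The shell $j$ can hold $d_j=4|\kappa|$ nucleons.

\begin{lem}\label{lemlevels}
The functions $\lambda_j$ have the following properties.
\begin{enumerate}
\item[(i)] Each $\lambda_j$ is weakly sequentially continuous on $X^2$.
\item[(ii)] Where $|\lambda_j|<m$, it is a simple eigenvalue of \eqref{radial}, with an exponentially decaying normalized eigenfunction $(G,F)$, and different $n$ give different eigenvalues. It is of class $C^1$ there, with
$$
d\lambda_j=\int_{\R^3}(\rho_{0,j}\,dV-\rho_{s,j}\,dS)\,dx,\qquad
\rho_{0,j}=\frac{G^2+F^2}{4\pi r^2},\quad\rho_{s,j}=\frac{G^2-F^2}{4\pi r^2}.
$$
These densities converge in $L^1\cap L^3$ when $(S,V)$ converges weakly.
\item[(iii)] Given $E<m$ and a bounded subset of $X^2$, all but finitely many $\lambda_j$ are at least $E$ on this subset.
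\item[(iv)] If $V\ge0$, then $\lambda_j>0$ for all $j$. If $V=0$, every eigenvalue in $(0,m)$ is a nucleon level.
\end{enumerate}
\end{lem}

The proof is given in Appendix \ref{A1}. Fix a nondecreasing $C^1$ function $f\ge-m$ which is constant on $(-\infty,-m/2]$ and satisfies $f(\lambda)=\lambda$ for $\lambda\ge0$. For $A>0$ and $k\in\{1,2,\dots,\infty\}$, let
\begin{equation}\label{defL}
L^k_A(S,V)=\min\Big\{\sum_jd_j\Big(w_j\big(f(\lambda_j)-\mu\big)+\frac{w_j^2}{2k}\Big)\;;\;0\le w_j\le1,\ \sum_jd_jw_j\le A\Big\}.
\end{equation}
Only levels below $\mu$ matter, and there are finitely many of them on bounded sets. Hence $L^k_A$ is weakly sequentially continuous, and
\begin{equation}\label{Lbounds}
-2mA\le L_A^k\le0,\qquad L^k_A\le L_A^\infty+\frac Ak .
\end{equation}
For $k<\infty$ the minimizer is unique. It is given by
\begin{equation}\label{occ}
w_j=\min\big\{1,\;k(\nu-f(\lambda_j))_+\big\}
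\end{equation}
for some multiplier $\nu\in[-m,\mu]$, with $\sum_jd_jw_j=A$ if $\nu<\mu$. By uniqueness and Lemma \ref{lemlevels}, $L_A^k$ is of class $C^1$ on $X^2$, with
\begin{equation}\label{dL}
dL^k_A=\sum_jd_jw_jf'(\lambda_j)\,d\lambda_j .
\end{equation}
By convexity in the weights, we also have, for $s>0$,
\begin{equation}\label{convexA}
-2ms\le(\nu-\mu)s\le L^k_{A+s}-L^k_A\le0 .
\end{equation}

We next construct the amount $T$ by which the mass will be raised. The proof uses the factorization of a gradient energy that is familiar from the theory of phase transitions \cite{Mo}.

\begin{lem}\label{lemT}
Let $\eps>0$. There are $r_0>0$ and a smooth radial function $0\le\chi\le1$, equal to $1$ for $|x|\ge r_0$, with the following property. For every radial $V\in C_c^\infty(\R^3)$ there is a radial, compactly supported Lipschitz function $T\ge(\chi V-v_1)_+$ such that
\begin{equation}\label{Tbound}
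\int_{\{T>0\}}\Big(\frac{|\nabla T|^2}{2g_\sigma^2}+\Pi(v_1+T)\Big)
\le\int_{\R^3}\frac{|\nabla V|^2}{2\bar g^2}+\Theta\int_{\{\chi V>v_1\}}\Pi(\chi V)+\eps\cV(V).
\end{equation}
If $c_\omega=0$, then $\chi\equiv1$. If $c_\omega>0$, then $\int T^4\le C_\eps\cV(V)$. When $V$ ranges over a bounded subset of a finite-dimensional space, $T$ depends continuously on $V$ in $L^\infty$, and its support and Lipschitz constant remain bounded.
\end{lem}

\begin{proof}
If $c_\omega=0$, then $\bar g\le g_\sigma$, and we take $r_0=1$, $\chi\equiv1$ and $T=(V-v_1)_+$.

Assume that $c_\omega>0$. Let $\delta>0$ be small, and put
$$
\tilde\Pi=\Pi+\delta Q,\qquad\Psi(v)=\int_{v_1}^v\frac{ds}{\sqrt{2g_\sigma^2\tilde\Pi(s)}}\quad(v\ge v_1).
$$
Since $Q$ has quartic growth, $\ell=\Psi(\infty)$ is finite. Take $r_0\gg\ell$, and choose $\chi$ vanishing for $r\le r_0/2$, with $|\nabla\chi|\le4/r_0$. Define
$$
y=\Psi(\max\{\chi V,v_1\}),\qquad\bar y(r)=\sup_{s\ge0}\big(y(s)-|r-s|\big),\qquad T=\Psi^{-1}(\bar y)-v_1 .
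$$
The function $\bar y$ is $1$-Lipschitz, satisfies $y\le\bar y\le\max y<\ell$, and vanishes at distance more than $\ell$ from the support of $y$. This gives $T\ge(\chi V-v_1)_+$ and the last sentence of the lemma. With $p=\tilde\Pi\circ\Psi^{-1}$, we have
$$
\frac{|\nabla T|^2}{2g_\sigma^2}+\tilde\Pi(v_1+T)=p(\bar y)\,(1+\bar y'^2).
$$

On the set $\{\bar y=y>0\}$ we have $y'=\bar y'\in[-1,1]$ almost everywhere. As $\Theta\ge1$, it follows that
$$
p(\bar y)(1+\bar y'^2)\le p(y)\big(\Theta+\Theta^{-1}y'^2\big)\qquad\text{on this set.}
$$

Now let $J=(r_-,r_+)$ be a component of $\{\bar y>y\}$. For $r\in J$, the supremum that defines $\bar y(r)$ is attained at a point where $\bar y=y$, hence outside $J$. Therefore
$$
\bar y(r)=\max\big\{y(r_-)-(r-r_-),\;y(r_+)-(r_+-r)\big\}\qquad\text{on }J .
$$
In particular $|\bar y'|=1$ on $J$, and $|J|\le2\ell$ because $\bar y>0$ on $J$. Let $\Phi$ be a primitive of $2p$. On $J$, the function $\bar y$ first decreases and then increases (one of these parts may be empty), lies above $y$, and has the same boundary values as $y$. So the total variation of $\Phi(\bar y)$ on $J$ is at most that of $\Phi(y)$. This gives
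$$
\int_Jp(\bar y)(1+\bar y'^2)\,dr=\int_J|\Phi(\bar y)'|\,dr\le\int_J2p(y)|y'|\,dr
\le\int_{J\cap\{y>0\}}p(y)\big(\Theta+\Theta^{-1}y'^2\big)dr .
$$
If $r_0$ is large, the weight $r^2$ varies on $J$ by a factor at most $1+\delta$.

We sum over the components. Using $p(y)y'^2=|\nabla(\chi V)|^2/(2g_\sigma^2)$ on $\{y>0\}$ and $\Theta g_\sigma^2\ge\bar g^2$, we obtain
$$
\int_{\{T>0\}}\Big(\frac{|\nabla T|^2}{2g_\sigma^2}+\tilde\Pi(v_1+T)\Big)
\le(1+\delta)\int_{\{\chi V>v_1\}}\Big(\frac{|\nabla(\chi V)|^2}{2\bar g^2}+\Theta\tilde\Pi(\chi V)\Big).
$$
For $r_0$ large, $|\nabla(\chi V)|^2\le(1+\delta)|\nabla V|^2+\delta V^2$. In view of \eqref{PiQ}, all the terms that contain $\delta$ on the right side are bounded by $C\delta\cV(V)$. This proves \eqref{Tbound} if $\delta$ is small. Finally, the left side is at least a multiple of $\delta\int T^4$, and the right side is at most $C\cV(V)$.
\end{proof}

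The next lemma is the main estimate. It provides a bound on the energy that is valid for all vector fields, however large.

\begin{lem}\label{lemupper}
Let $\eps>0$, and let $A$ be large enough, depending on $\eps$. For every radial $V\in C_c^\infty(\R^3)$ there is a function $S[V]\in X$, with the continuity, support and Lipschitz properties stated for $T$, such that
\begin{equation}\label{upper}
L^\infty_A(S[V],V)+\cS(S[V])\le(e_0-\mu)A+C_\eps A^{2/3}+(1+2\eps)\cV(V).
\end{equation}
\end{lem}

\begin{proof}
Take $r_0$, $\chi$ and $T$ from Lemma \ref{lemT}. Define $R$ by $\varrho|B_R|=A$, and put
$$
\zeta=\min\{1,(R+1-r)_+\},\qquad S=S[V]=\min\{(m-M)\zeta,\;m-M-T\}.
$$
Then $S=m-M-T$ in $B_R$, and $m-S\ge M+T$ everywhere. From the definition of $\Pi$,
\begin{equation}\label{Scost}
\cS(S)+\varrho\int_{\R^3}T\le\int_{B_R\cap\{T=0\}}P(m-M)+CR^2+\int_{\{T>0\}}\Big(\frac{|\nabla T|^2}{2g_\sigma^2}+\Pi(v_1+T)\Big).
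\end{equation}
Let $b=2M-\min\{V_+,v_1\}$, so that $0<2M-v_1\le b\le2M$. For $E\ge M$ we have
\begin{equation}\label{positive}
E+m-S-V\ge b\qquad\text{wherever }\chi=1 .
\end{equation}

\medskip\noindent\emph{Step 1: comparison with a Schr\"odinger operator.}
We eliminate the lower spinor, in the spirit of \cite{Ta,DES}, but only in $\Omega=\{r_0<|x|<R\}$. On $H^1_0(\Omega,\mathbb C^2)$ consider the form
$$
q(\varphi)=\int_\Omega\Big(\frac{|\bm\sigma\cdot\nabla\varphi|^2}b+(T+V_+)|\varphi|^2\Big)dx .
$$
In the partial wave $\kappa$ it becomes the regular Sturm--Liouville form
$$
\int_{r_0}^R\Big(\frac{(G'+\kappa G/r)^2}b+(T+V_+)G^2\Big)dr\ \ge\ \frac{\kappa(\kappa+1)}{2MR^2}\int_{r_0}^RG^2\,dr .
$$
Let $0<\xi_{\kappa,0}<\xi_{\kappa,1}<\cdots$ be its eigenvalues. If $M+\xi_{\kappa,n}<\mu$, then $|\kappa|\le CR$.

Suppose that $p_\kappa\ge1$ is an integer such that
\begin{equation}\label{lost}
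\theta_\kappa(r_0,E)>-\frac\pi2-p_\kappa\pi\qquad\text{for all }E\in[M,m).
\end{equation}
We claim that
\begin{equation}\label{compare}
\lambda_{\kappa,n-p_\kappa}(S,V)\le M+\xi_{\kappa,n}\qquad\text{whenever }n\ge p_\kappa\text{ and }M+\xi_{\kappa,n}<\mu .
\end{equation}
Indeed, let $G$ be the eigenfunction for $\xi_{\kappa,n}$ and set $F=(G'+\kappa G/r)/b$. The angle of $(G,F)$ solves
$$
\tilde\theta'=b\sin^2\tilde\theta+(\xi_{\kappa,n}-T-V_+)\cos^2\tilde\theta+\frac\kappa r\sin2\tilde\theta .
$$
As $G$ has $n$ interior zeros, we may take $\tilde\theta(r_0)=-\pi/2$ and $\tilde\theta(R)=\pi/2+n\pi$. Let $E=M+\xi_{\kappa,n}$. On $(r_0,R)$ we have \eqref{positive} and $E-m+S-V\ge\xi_{\kappa,n}-T-V_+$. Comparison with \eqref{prufer} gives
$$
\theta_\kappa(R,E)\ge\frac\pi2+(n-p_\kappa)\pi .
$$
For $r>R$ the angle cannot cross this value downwards, again by \eqref{positive}. The claim follows from \eqref{levels}.

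\medskip\noindent\emph{Step 2: the levels lost near the origin.}
We show that the $p_\kappa$ can be chosen so that
\begin{equation}\label{count}
m\sum_{|\kappa|\le CR}4|\kappa|\,p_\kappa\le C_\eps R^2+\eps\cV(V).
\end{equation}
If $c_\omega=0$, then \eqref{positive} holds for all $r$. The angle never reaches $-3\pi/2$, and $p_\kappa=1$ will do.

Let $c_\omega>0$, and put $W=m+|S|+|V|$. For $E>0$, equation \eqref{prufer} gives $\theta'\ge-W+\frac\kappa r\sin2\theta$. Let $\Lambda$ be a primitive of the indicator function of $\{\theta\;;\;\sgn(\kappa)\sin2\theta\ge1/2\}$. Then $\Lambda(\theta+\pi)=\Lambda(\theta)+\pi/3$, and
$$
\Lambda(\theta_\kappa(0,E))-\Lambda(\theta_\kappa(r_0,E))\le I_\kappa:=\int_0^{r_0}\Big(W-\frac{|\kappa|}{2r}\Big)_+dr .
$$
Since $\theta_\kappa(0,E)\ge-\pi/2$ and $\pi/3>1$, the choice $p_\kappa=1+\lfloor I_\kappa\rfloor$ satisfies \eqref{lost}. At the radius $r$, only the values $|\kappa|<2rW$ contribute to the integrals $I_\kappa$. Therefore
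$$
\sum_\kappa|\kappa|I_\kappa\le C\int_{B_{r_0}}W^3\,dx\le C_\eps+C_\eps\Big(\int_{\R^3}(T^4+V^4)\Big)^{3/4}\le C_\eps+C_\eps\cV(V)^{3/4},
$$
and \eqref{count} follows from Young's inequality.

\medskip\noindent\emph{Step 3: a localized Fermi sea.}
Let $0\le\eta\le1$ be a smooth radial function with support in $\Omega$, equal to $1$ for $r_0+1\le r\le R-1$, with $|\nabla\eta|\le2$. On $L^2(\R^3,\mathbb C^2)$ consider
$$
\gamma=\eta\,\mathbf 1(|i\nabla|\le k_F)\,\eta,\qquad k_F=(3\pi^2\varrho/2)^{1/3}.
$$
Then $0\le\gamma\le1$. For $j=(\kappa,n)$, let $a_j\in[0,1]$ be the average of $\langle\varphi,\gamma\varphi\rangle$ over the $2|\kappa|$ orthonormal eigenfunctions of $q$ that belong to $\xi_j$. Writing $\gamma$ as a superposition of the functions $\eta e^{ip\cdot x}$ and summing over the spin, we find
$$
\sum_jd_ja_j=\varrho\int\eta^2\le A,\qquad
\sum_jd_ja_j\xi_j=\int\Big(\frac{\tau\eta^2+\varrho|\nabla\eta|^2}b+\varrho\eta^2(T+V_+)\Big).
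$$
In \eqref{defL} we take $w_{\kappa,n-p_\kappa}=a_{\kappa,n}$ for the indices that appear in \eqref{compare}, and set the other weights equal to zero. In the sum $\sum_jd_ja_j(M+\xi_j-\mu)$, the terms with $M+\xi_j\ge\mu$ are nonnegative. The other terms that we have dropped have $n<p_\kappa$ and $|\kappa|\le CR$, and each of them is at least $-md_j$. By \eqref{compare} and \eqref{count},
\begin{equation}\label{Lup}
L_A^\infty(S,V)\le\int\eta^2\Big(\varrho(M-\mu+V_+)+\frac\tau b\Big)+\varrho\int T+C_\eps R^2+\eps\cV(V).
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Put $U=\chi V_+$, and note that $U=V_+$ on the support of $\eta$. Combining \eqref{Lup}, \eqref{Scost} and \eqref{Tbound}, we bound the left side of \eqref{upper} by
$$
\int_{\R^3}\Big(K+\frac{|\nabla V|^2}{2\bar g^2}\Big)+C_\eps R^2+2\eps\cV(V),
$$
where
$$
K=\eta^2\Big(\varrho(M-\mu+U)+\frac\tau{2M-\min\{U,v_1\}}\Big)+P(m-M)\mathbf 1_{B_R\cap\{T=0\}}+\Theta\Pi(U)\mathbf 1_{\{U>v_1\}} .
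$$
Outside $B_R$ we have $K\le Q(U)$, by \eqref{PiQ}. In $B_R$, the last two terms of $K$ are at most $\Pi^*(U)$, because $T=0$ implies $U\le v_1$. Moreover $\Pi^*(U)\le P(m-M)+Q(U)$. Applying \eqref{H} with the weight $\eta^2$, and this inequality with the weight $1-\eta^2$, we get
$$
K\le\eta^2(e_0-\mu)\varrho+(1-\eta^2)P(m-M)+Q(U)\qquad\text{in }B_R .
$$
Since $Q(U)\le Q(V)$ and $\int_{B_R}(1-\eta^2)\le C_\eps R^2$, this proves \eqref{upper}.
\end{proof}

We now define the min-max level. Let $Y_1\subset Y_2\subset\cdots$ be finite-dimensional spaces of radial functions in $C^\infty_c(\R^3)$, with dense union in $X$. For $t>0$, put
$$
\cF^k_{A,t}(S,V)=L_A^k(S,V)+\cS(S)-t\cV(V),\qquad(S,V)\in X\times Y_k .
$$
Let $\Gamma_k$ be the set of continuous maps $h:Y_k\to X\times Y_k$ such that $h(V)=(0,V)$ outside a bounded set. We define
$$
c_k(A,t)=\inf_{h\in\Gamma_k}\sup_{V\in Y_k}\cF^k_{A,t}(h(V)),\qquad c(A,t)=\liminf_{k\to\infty}c_k(A,t).
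$$
The function $c$ is nonincreasing in $t$. By \eqref{convexA}, it is $2m$-Lipschitz in $A$.

\begin{lem}\label{lemlevel}
We have $-\mu A\le c(A,t)\le0$. For every $t_0>1$ there is $A_0$ such that $c(A,t)\le-\eps_0A$ for all $t\ge t_0$ and $A\ge A_0$.
\end{lem}

\begin{proof}
The map $h(V)=(0,V)$ gives $c_k\le0$. For any $h\in\Gamma_k$, the second component of $h$ has a zero, by Brouwer's theorem. At such a point all the $\lambda_j$ are positive, by Lemma \ref{lemlevels}(iv), so that $\cF^k_{A,t}\ge-\mu A$.

Apply Lemma \ref{lemupper} with $\eps=(t_0-1)/3$. For $A$ and $k$ large and $t\ge t_0$, we obtain
$$
\cF^k_{A,t}(S[V],V)\le-\tfrac32\eps_0A-\eps\cV(V)\qquad\text{for all }V\in Y_k .
$$
By \eqref{Lbounds}, it follows that $\cF^k_{A,t}(sS[V],V)\le2mA-\eps\cV(V)$ for $0\le s\le1$. Choose a continuous function $s:Y_k\to[0,1]$ with compact support, equal to $1$ where $\eps\cV(V)\le3mA$, and put $\tilde S[V]=s(V)S[V]$. Then $\cF^k_{A,t}(\tilde S[V],V)\le-\frac32\eps_0A$ on $Y_k$.

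It remains to obtain continuity with values in $X$. If $\phi_\delta$ is a radial mollifier, then $h_\delta(V)=(\phi_\delta*\tilde S[V],V)$ belongs to $\Gamma_k$. Mollification does not increase the Dirichlet integral. Let $\delta\to0$, and let $V$ converge in the compact support of $s$. Then $\phi_\delta*\tilde S[V]$ and $\tilde S[V]$ converge to the same limit, uniformly and weakly in $X$, with supports in a fixed ball. The terms $L^k_A$ and $\int P(S)$ thus have the same limits along both sequences. Hence $\sup\cF^k_{A,t}\circ h_\delta\le-\eps_0A$ for small $\delta$.
\end{proof}

We shall use the following deformation lemma \cite[Lemma 2.3]{Wi}. Let $\cF$ be a $C^1$ functional on a Banach space, $Z$ a subset, $c\in\R$ and $\eps,d>0$. Suppose that $\|\cF'\|\ge8\eps/d$ at all points where $|\cF-c|\le2\eps$ and $\operatorname{dist}(\cdot,Z)\le2d$. Then there is a continuous map of the space into itself which does not increase $\cF$, is the identity where $|\cF-c|>2\eps$, and sends $Z\cap\{\cF\le c+\eps\}$ into $\{\cF\le c-\eps\}$.

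In the next lemma, $A$ is increased while $t$ is decreased. If the level still goes down, we learn both that the nucleons are bound and that the vector field is under control.

\begin{lem}\label{lemcrit}
Let $A>0$, $t>1$ and $\delta>0$. Assume that, along some sequence $s\to0^+$,
\begin{equation}\label{slope}
c(A+s,t-\delta s)\le c(A,t)-\frac{\eps_0}4s .
\end{equation}
Then, for $g_\omega^2=\bar g^2/t$, there is a spherical nucleus with $A$ nucleons such that
$$
\lambda_F\le\mu,\qquad\cE=\mu A+c(A,t),\qquad\cV(V)\le2m/\delta .
$$
\end{lem}

\begin{proof}
Write $c=c(A,t)$. For each small $s$ in the sequence, choose $k=k(s)\ge1/s$ and $h\in\Gamma_k$ such that
$$
c_k(A,t)\ge c-s^2,\qquad\sup\cF^k_{A+s,t-\delta s}\circ h\le c-\frac{\eps_0}4s+s^2 .
$$
Let $\cF=\cF^k_{A,t}$. By \eqref{convexA}, at any point $(S,V)$ with multiplier $\nu$ for $L^k_A$,
\begin{equation}\label{diff}
\cF^k_{A+s,t-\delta s}-\cF\ge s\big(\nu-\mu+\delta\cV(V)\big)\ge-2ms .
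\end{equation}
In particular, $\cF\le c+3ms$ on $h(Y_k)$. Consider the nonempty set
$$
Z=\{z\in h(Y_k)\;;\;\cF(z)\ge c-2s^2\}.
$$
On $Z$, the left side of \eqref{diff} is at most $-\eps_0s/8$ when $s$ is small. Hence
\begin{equation}\label{onZ}
\cV(V)\le\frac{2m}\delta\quad\text{and}\quad\nu\le\mu-\frac{\eps_0}8\qquad\text{on }Z .
\end{equation}
The first inequality, \eqref{Lbounds} and the upper bound on $\cF$ show that $Z$ is bounded in $X^2$, uniformly in $s$. The second one and \eqref{occ} show that
\begin{equation}\label{enough}
\sum_{j\,;\,f(\lambda_j)\le\mu-\eps_0/8}d_j\ \ge\ A\qquad\text{on }Z .
\end{equation}

There exists $z_s=(S_s,V_s)\in X\times Y_k$ such that
\begin{equation}\label{PS}
\operatorname{dist}(z_s,Z)\le2\sqrt s,\qquad|\cF(z_s)-c|\le6ms,\qquad\|\cF'(z_s)\|\le24m\sqrt s .
\end{equation}
Otherwise we could apply the deformation lemma with $\eps=3ms$ and $d=\sqrt s$. Since $\cF(0,V)\to-\infty$ as $\|V\|\to\infty$, composing the deformation with $h$ would give an element of $\Gamma_k$ on which $\cF\le c-2s^2$. This contradicts $c_k(A,t)\ge c-s^2$.

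Along a subsequence, $z_s$ converges weakly to some $(S,V)$, the multipliers at $z_s$ converge to some $\lambda_F\le\mu$, and the weights \eqref{occ} converge to some $w_j$. Only a fixed finite set of indices is involved. From now on we write $\lambda_j=\lambda_j(S,V)$. Then $w_j=1$ if $f(\lambda_j)<\lambda_F$, and $w_j=0$ if $f(\lambda_j)>\lambda_F$. Also $\sum d_jw_j\le A$, with equality if $\lambda_F<\mu$. The point $(S,V)$ is a weak limit of points of the sets $Z$, so it satisfies \eqref{enough}. This gives equality when $\lambda_F=\mu$ as well. Thus $\sum d_jw_j=A$.

By Lemma \ref{lemlevels}(ii), the densities that appear in \eqref{dL} at $z_s$ converge in $L^1\cap L^3$, hence in $H^{-1}$, to
$$
\rho_0=\sum_jd_jw_jf'(\lambda_j)\rho_{0,j}\ge0,\qquad\rho_s=\sum_jd_jw_jf'(\lambda_j)\rho_{s,j}.
$$
The nonlinear terms $S_s^2$, $S_s^3$ and $V_s^3$ converge in $H^{-1}$, by the compact embedding of $X$ into $L^3$ and $L^4$. Let $\pi_k$ be the orthogonal projection onto $Y_k$. Testing $\cF'(z_s)$ against $(S_s-S,0)$ and $(0,V_s-\pi_kV)$, we see that $z_s\to(S,V)$ strongly. In the limit,
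$$
\cS'(S)=\rho_s,\qquad t\cV'(V)=\rho_0 .
$$
All the data are radial, so these equations hold against arbitrary test functions. They are the two field equations of \eqref{rmf} with $g_\omega^2=\bar g^2/t$.

Testing the second equation against the negative part of $V$ gives $V\ge0$. By Lemma \ref{lemlevels}(iv), all the $\lambda_j$ are therefore positive, so that $f(\lambda_j)=\lambda_j$ and $f'(\lambda_j)=1$. Now give the weight $w_j$ to each of the $2|\kappa|$ orthonormal eigenfunctions of the shell $j$. By the addition theorem for spherical spinors, the densities \eqref{dens} are exactly $\rho_s$ and $\rho_0$. Elliptic regularity shows that the solution is smooth. The orbitals decay exponentially, and then so do the fields, by the maximum principle.

Finally, \eqref{PS} and the strong convergence give
$$
c=\sum_jd_jw_j(\lambda_j-\mu)+\cS(S)-t\cV(V)=\cE-\mu A,
$$
and the bound on $\cV(V)$ follows from \eqref{onZ}.
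\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For integers $N\ge1$, the function
$$
J_N(t)=\int_0^Nc(A,t)\,dA
$$
is nonincreasing and takes values in $[-mN^2,0]$. Hence $K_N=|J_N'|/N^2$ exists almost everywhere and satisfies $\int_1^\infty K_N\,dt\le m$. By Fatou's lemma, for almost every $t>1$ all the $J_N$ are differentiable at $t$ and
\begin{equation}\label{liminfK}
\liminf_{N\to\infty}K_N(t)<\infty .
\end{equation}
Fix such a $t$, and let $N$ be large. Put
$$
\delta=\frac{\eps_0}{2N(1+K_N(t))},\qquad D_s(A)=\frac{c(A+s,t-\delta s)-c(A,t)}s\ \ge\ -2m .
$$
We have
$$
\int_0^ND_s\,dA=\frac{J_N(t-\delta s)-J_N(t)}s+\frac1s\int_N^{N+s}c(A,t-\delta s)\,dA-\frac1s\int_0^sc(A,t-\delta s)\,dA .
$$
As $s\to0^+$, the first term tends to $\delta N^2K_N(t)\le\eps_0N/2$. By Lemma \ref{lemlevel}, the second term is at most $-\eps_0N$, and the third one tends to zero. Fatou's lemma shows that $D=\liminf_{i\to\infty}D_{1/i}$ satisfies
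$$
\int_0^ND\,dA\le-\frac{\eps_0N}2 .
$$
Since $D\ge-2m$, the set where $D<-\eps_0/4$ has measure at least $\eps_0N/(8m)$ in $(0,N)$. Consequently,
$$
\mathcal A_N=\Big\{A\in\Big(\frac{\eps_0N}{16m},N\Big)\;;\;D(A)<-\frac{\eps_0}4\Big\}
$$
has measure at least $\eps_0N/(16m)$. Every $A\in\mathcal A_N$ satisfies \eqref{slope}. Lemmas \ref{lemcrit} and \ref{lemlevel} then provide a spherical nucleus with $A$ nucleons, $\lambda_F\le\mu$ and $0\le\cE\le\mu A$. This proves the first assertion, with $\mathcal A=\bigcup_N\mathcal A_N$.

By \eqref{liminfK}, there is a sequence $N\to\infty$ along which $K_N(t)$ is bounded. For $A\in\mathcal A_N$ we then have $\cV(V)\le2m/\delta\le CA$. Since the occupied levels are positive, we also have $\cS(S)\le\cE+t\cV(V)\le CA$. Test the equation for $V$ against a cut-off function equal to $1$ on $B_R$ and supported in $B_{2R}$. By H\"older's inequality,
\begin{align*}
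\int_{B_R}\rho_0&\le C\big(R^{1/2}\|\nabla V\|_{L^2}+R^{3/2}\|V\|_{L^2}+c_\omega R^{3/4}\|V\|_{L^4}^3\big)\\
&\le C\big(R^{1/2}A^{1/2}+R^{3/2}A^{1/2}+R^{3/4}A^{3/4}\big).
\end{align*}
This is less than $A/2$ when $R$ is a small enough multiple of $A^{1/3}$.
\end{proof}

\appendix
\section{}

\subsection{}\label{A1}

We prove Lemma \ref{lemlevels}. The arguments belong to the classical oscillation theory of Dirac systems \cite{We}. We give them because we need uniformity in the fields.

Put $W=|S|+|V|$. By the radial lemma \cite{Str} and Hardy's inequality, $\sup_rrW(r)$ and $\int_0^\infty W^2dr$ are bounded on bounded subsets of $X^2$. In particular, weak convergence in $X$ implies convergence in $L^1((0,R),dr)$ for every $R$.

For $\kappa<0$, the regular solution of \eqref{radial} is $r^{|\kappa|}(G_0,F_0)$, where
$$
G_0(r)=1+\int_0^r(E+m-S-V)F_0\,ds,\qquad F_0(r)=-\int_0^r\Big(\frac sr\Big)^{2|\kappa|}(E-m+S-V)G_0\,ds .
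$$
For $\kappa>0$, the roles of the two components are exchanged. These Volterra equations have a unique solution, which depends continuously on $E$ and on the fields in $L^1(0,R)$. The Wronskian is constant, so no independent solution is square integrable at the origin.

Equation \eqref{prufer} can be written as
\begin{equation}\label{prufer2}
\theta'=E-V-(m-S)\cos2\theta+\frac\kappa r\sin2\theta ,
\end{equation}
and the amplitude satisfies
$$
(\log u)'=-(m-S)\sin2\theta-\frac\kappa r\cos2\theta .
$$
The singular term in \eqref{prufer2} is decreasing in $\theta$ near $\theta_\kappa(0,E)$. The comparison principle thus applies from $r=0$, and $\theta_\kappa(r,E)$ is nondecreasing in $E$.

Let $|E|<m$ and $\vartheta=\vartheta(E)=\frac12\arccos(E/m)\in(0,\pi/2)$. As $r\to\infty$, the right side of \eqref{prufer2} tends uniformly to $E-m\cos2\theta$, whose zeros $l\pi\pm\vartheta$, $l\in\mathbb Z$, are simple. So $\theta_\kappa$ converges to one of them, and there are two cases.
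\begin{itemize}
\item If the limit is $l\pi+\vartheta$, the solution decays exponentially, and $E$ is a simple eigenvalue.
\item If the limit is $l\pi-\vartheta$, the solution grows exponentially. This zero is attracting. A small interval around it is therefore forward invariant for large $r$, uniformly for nearby energies and bounded fields. Hence the limit keeps this form, with the same $l$, under small changes of $E$ and along weakly convergent sequences of fields.
\end{itemize}

The energies that are not eigenvalues are dense, so the second case implies (i). It also shows that $\lambda_{\kappa,n}$ is an eigenvalue when it lies in the gap. Let $l\pi+\vartheta$ be the corresponding limit. For large $r$ and for $E$ close to $\lambda_{\kappa,n}$, the interval $(l\pi-\pi/2,(l+1)\pi)$ contains $\theta_\kappa$ and is forward invariant. The condition in \eqref{levels} would then hold for all these $E$ if $n<l$, and for none of them if $n>l$. Hence $n=l$, and different $n$ give different eigenvalues. Multiplication by a function in $L^3$ is bounded from $H^1$ to $L^2$, and weak convergence in $X$ implies convergence in $L^3$. The rest of (ii) is therefore the usual perturbation theory of an isolated simple eigenvalue in a fixed partial wave.

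To prove (iii), we may assume that $|E|<m$. Fix $\theta_0\in(0,\vartheta)$, so that $E<m\cos2\theta_0$. At $\theta=-\sgn(\kappa)\theta_0$, the right side of \eqref{prufer2} is at most
$$
E-m\cos2\theta_0+W-\frac{|\kappa|}r\sin2\theta_0 .
$$
For large $|\kappa|$ this is negative for all $r$. Then $\theta_\kappa<\theta_0$, the limit of $\theta_\kappa$ is negative, and $\lambda_{\kappa,n}\ge E$ for all $n$. For the remaining values of $\kappa$, choose $R$ such that $W<m-E$ for $r\ge R$, for all fields in the bounded set. The angle $\theta_\kappa(R,E)$ is uniformly bounded, and beyond $R$ it cannot cross a multiple of $\pi$ upwards. So $\lambda_{\kappa,n}\ge E$ for large $n$.

To prove (iv), let $V\ge0$, $E=0$ and $\theta_*=-\sgn(\kappa)\pi/4$. At $\theta=\theta_*$, the right side of \eqref{prufer2} equals $-V-|\kappa|/r<0$. Thus $\theta_\kappa<\theta_*$ for all $r$. If the limit were $\pi/4$, then $\kappa<0$, and for large $r$ we would have $G^2-F^2=u^2\cos2\theta>0$ and
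$$
(G^2-F^2)'=\frac{2|\kappa|}ru^2+2Vu^2\sin2\theta>0 .
$$
This is impossible for a decaying solution. So the limit is negative, and $\lambda_{\kappa,n}>0$ for all $n\ge0$.

Finally, let $V=0$. At $E=0$ the angle stays above $\theta_*-\pi/2\ge-3\pi/4$, where the right side of \eqref{prufer2} equals $|\kappa|/r$. At a positive eigenvalue $E$ we have $\vartheta(E)<\pi/4$, so by monotonicity the limit is $l\pi+\vartheta(E)$ with $l\ge0$. For $E'<E$, the limit is smaller than $l\pi+\vartheta(E')$, hence smaller than $l\pi$. Therefore $E=\lambda_{\kappa,l}$. \qed

\subsection{}\label{A2}

We prove Corollary \ref{phys} by checking \eqref{H}. We use units in which $m=1$, and denote by $e(v)$ the left side of \eqref{H} divided by $\varrho$.

\medskip\noindent\emph{Case (a).}
In the notation of \cite{FHPS}, we have $b_\sigma=g_\sigma^2\kappa/2$, $c_\sigma=g_\sigma^2\lambda/6$ and $c_\omega=204.5469\,\zeta/6$, with $\kappa=1.4203$ MeV, $\lambda=0.023762$ and $\zeta=0.06$. Condition \eqref{standing} holds. For $\bar g^2=204.7$ we have $\Theta\le1.83$ and
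$$
10^3P(s)\le1.223s^2+0.26|s|^3+s^4,\qquad10^3Q(v)\ge1.695v^2+2.49v^4 .
$$
Take $\varrho=7.5\cdot10^{-4}$, $M=3/4$ and $v_1=5/4$. Then $\tau/\varrho\le0.03$ and $P(1/4)/\varrho\le0.1126$. For $v\le5/4$,
$$
e(v)\le0.8626+v+\frac{0.03}{1.5-v}-2.26v^2-3.32v^4 .
$$
On $[0,1/2]$ we use $0.03/(1.5-v)\le0.02+0.02v$ and $v^4\ge0.08v^2-0.0016$, and find
$$
e(v)\le0.88792+1.02v-2.5256v^2\le0.991 .
$$
On $[1/2,5/4]$ we have $v\le2.26v^2$, so $e(v)\le0.8626+0.12<0.991$.

For $v>5/4$, put $z=v-1$. Both $|1.5-v|$ and $v-v_1$ are at most $z$, so
$$
10^3\,\Pi(v)\le0.75z+1.223z^2+0.26z^3+z^4\le v^4 .
$$
Hence $\Theta\Pi(v)/\varrho\le2.44v^4$, and $e(v)\le0.87+v-2.26v^2\le0.87$. Thus \eqref{H} holds with $e_0=0.991$, which is smaller than $\mu=931/939$.

\medskip\noindent\emph{Case (b).}
Let $\bar g$ be the largest value of $g_\omega\le g_\sigma$ that satisfies \eqref{lincond}. Then $\Theta=1$, $P(s)=s^2/(2C_\sigma^2)$ and $Q(v)=v^2/(2C_\omega^2)$. Take $\varrho=1/(6C_\sigma^2)$, $M=5/6$ and $v_1=1/3$. We obtain
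\begin{equation}\label{choice}
\frac{\tau/\varrho}{2M-v_1}=\frac9{20}\Big(\frac{\pi^2}{4C_\sigma^2}\Big)^{2/3}\le0.822\,C_\sigma^{-4/3},\qquad
\frac{\Pi(v)}\varrho=\frac1{12}+3\Big(v-\frac13\Big)^2 .
\end{equation}
Therefore
$$
e(v)\le\frac{11}{12}+0.822\,C_\sigma^{-4/3}+v+3\Big(v-\frac13\Big)_+^2-3\frac{C_\sigma^2}{C_\omega^2}v^2 .
$$
The right side is concave and has its maximum at $v=C_\omega^2/(6C_\sigma^2)<1/3$. By \eqref{lincond},
$$
e(v)\le1-\frac{C_\sigma^2-C_\omega^2}{12C_\sigma^2}+0.822\,C_\sigma^{-4/3}\le1-0.01\,C_\sigma^{-4/3}.
$$

\medskip\noindent\emph{Case (c).}
Take $\bar g^2=191$, and choose $\varrho,M,v_1$ as in case (b). Here $C_\sigma^2\approx357.4$ and $\Theta\le1.75$. The first quantity in \eqref{choice} is at most $0.0164$, and $Q(v)/\varrho\ge3.9v^2+0.084v^4$. For $v\le1/3$,
$$
e(v)\le\frac{11}{12}+0.0164+v-3.9v^2\le0.998 .
$$
For $v>1/3$, \eqref{choice} gives
$$
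e(v)-0.998\le0.581-2.5v+1.35v^2-0.084v^4 .
$$
The quadratic part is negative on $[1/3,3/2]$. For $v\ge3/2$ it is at most $1.35v^2-2.1v$, and the maximum of $(1.35v-2.1)/v^3$, attained at $v=7/3$, is less than $0.083$. So \eqref{H} holds with $e_0=0.998$. \qed

\end{document}
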